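\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[hmargin=3.0cm,vmargin=3.0cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{MThm}{Theorem}

\newcommand{\dfn}{\doteq}
\newcommand{\st}{ \ ; \ }
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\K}{\mathscr{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LLambda}{\underline{\Lambda}}
\newcommand{\gr}{\mathfrak}
\newcommand{\LL}{\mathrm{L}}
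\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ad}{Ad}

\title[A homotopy formula for real involutive systems]{A homotopy formula for real involutive systems on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global solvability, homotopy formulas, fundamental solutions, Lie groups}
\subjclass[2020]{35F35 (primary), 58J10, 17B56 (secondary)}

\begin{document}

\begin{abstract}
  Ara\'ujo, Ferra, Jahnke and Ragognette showed that the differential complex of a left-invariant, essentially real involutive structure on a compact connected Lie group is globally solvable in every degree as soon as it is so in the first one, and they computed its cohomology in that case. We give a short proof of their theorem which uses neither Laplacians nor Fourier analysis. The Hahn--Banach Theorem provides a fundamental solution in the first degree; once averaged over a compact subgroup, it yields a homotopy formula for the whole complex.
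\end{abstract}

\maketitle

\section{Introduction}

An involutive structure on a smooth manifold $\Omega$ is a subbundle $\VV \subset \C T \Omega$ whose space of sections is closed under Lie brackets. It determines a complex of differential operators
\begin{equation*}
  \dd': \cinfty(\Omega; \LLambda^{q - 1}) \lra \cinfty(\Omega; \LLambda^{q}),
  \quad \LLambda^q \cong \wedge^q \VV^*,
\end{equation*}
see~\cite{bch}. When $\VV$ is \emph{essentially real}, i.e.,~$\VV = \bar{\VV}$, it is the complexified tangent bundle of a foliation, and $\dd'$ is the exterior derivative along the leaves. Even for compact $\Omega$, small divisors may prevent the operator above from having closed range. If its range is closed one says that $\VV$ is \emph{globally solvable in degree $q$}; this amounts to the cohomology space $H^q_{\dd'}(\cinfty(\Omega))$ being Hausdorff in the quotient topology.

\subsection*{Left-invariant structures}
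From now on $G$ is a compact, connected Lie group, and $\VV \subset \C T G$ is an essentially real involutive structure of rank $n$ which is preserved by left translations. We write $\K(G)$ for the space of smooth functions annihilated by all the sections of $\VV$, and $H^q_{\dd'}(\C_G)$ for the cohomology of the finite dimensional subcomplex of left-invariant forms. The purpose of this note is to give a simpler proof of the main theorem of~\cite{afjr26}:

\begin{MThm}[Ara\'ujo, Ferra, Jahnke and Ragognette]
  \label{mainthm}
  Suppose that the range of $\dd': \cinfty(G) \to \cinfty(G; \LLambda^1)$ is closed. Then:
  \begin{enumerate}
  \item the range of $\dd': \cinfty(G; \LLambda^{q - 1}) \to \cinfty(G; \LLambda^q)$ is closed for $1 \leq q \leq n$; and
  \item for $0 \leq q \leq n$, the map
    \begin{equation}
      \label{eq:iso}
      \K(G) \otimes H^q_{\dd'}(\C_G) \lra H^q_{\dd'}(\cinfty(G)),
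      \quad f \otimes [\theta] \longmapsto [f \theta],
    \end{equation}
    is an isomorphism of topological vector spaces.
  \end{enumerate}
\end{MThm}

In particular, taking $f = 1$, one may identify $H^q_{\dd'}(\C_G)$ with the space of classes in $H^q_{\dd'}(\cinfty(G))$ that have a left-invariant representative.

For $\VV = \C T G$, Theorem~\ref{mainthm} is the classical computation of the de Rham cohomology of $G$ by invariant forms~\cite{ce48}. On tori its hypothesis is a Diophantine condition, and results of this type are found in~\cite{as91, bp99, dm16}. A counterpart for CR structures was recently obtained in~\cite{jjnw26} through Fourier analysis on $G$.

The only previous proof of Theorem~\ref{mainthm} known to us is the original one, which is built around the sub-Laplacian $\Delta = - \sum_j \LL_j^2$ of a real left-invariant frame of $\VV$, orthonormal for an $\mathrm{ad}$-invariant metric. There, the hypothesis is transferred from $\dd'$ to $\Delta$ by a theorem on sums of squares~\cite[Proposition~3.11]{afr22}. Next, $\cinfty(G)$ is split into the kernel and the closure of the range of $\Delta$, by means of the spectral theory of the Laplace--Beltrami operator. Finally, $\Delta$ is shown to commute with $\dd'$ and to take closed forms to exact ones.

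\subsection*{A homotopy formula}
Our observation is that no second-order operator has to be inverted. Let $P$ be the projection onto $\K(G)$ given by averaging over the closures of the leaves. The Open Mapping and Hahn--Banach Theorems directly produce a continuous operator $B$, from $1$-forms to functions, with $B \dd' = I - P$, and one more average makes $B$ commute with Lie derivatives along the left-invariant sections of $\VV$ (Section~\ref{sec:fundamental}). Letting \emph{any} such $B$ act on the first argument of a $q$-form, we get an operator $Q$ satisfying
\begin{equation}
  \label{eq:homotopy}
  \dd' Q + Q \dd' = I - P
\end{equation}
in all degrees. What remains is finite dimensional Linear Algebra (Section~\ref{sec:all}). Theorem~\ref{mainthm} is the combination of Proposition~\ref{prop:T} and Theorem~\ref{thm:all}, and no result from~\cite{afjr26} or~\cite{afr22} is used. As a by-product, global solvability of the structures with closed leaves~\cite[Theorem~6.1]{afjr26} follows in a few lines (Section~\ref{sec:closed}).

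Each of these devices has a classical origin. Obtaining a fundamental solution from an estimate at a single point and the Hahn--Banach Theorem is Malgrange's method~\cite{malgrange}. Averaging a left inverse to make it equivariant is the usual proof of complete reducibility for finite or compact groups. Lemma~\ref{lem:algebraic} is modeled on the proof of Whitehead's vanishing theorem in~\cite[pp.~117--118]{ce48}, which also underlies~\cite[Proposition~A.2]{afjr26}, with $B \dd'$ in place of the Casimir operator. The finite dimensional step is a variant of~\cite[Proposition~4.1 and Remark~4.2]{afjr26}.

\section{Preliminaries}
\label{sec:prelim}

Let $\gr{h}$ be the Lie algebra of the real left-invariant vector fields on $G$ which are sections of $\VV$. By our assumptions, any basis of $\gr{h}$ is a global frame for $\VV$. An element of $\cinfty(G; \LLambda^q)$ is therefore the same as an alternating $\R$-multilinear map $u: \gr{h}^q \to \cinfty(G)$, functions being complex-valued. That is,
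\begin{equation*}
  \cinfty(G; \LLambda^q) = \cinfty(G) \otimes A^q,
  \quad A^q \dfn \wedge^q \C \gr{h}^*,
\end{equation*}
where $A^q = \{0\}$ unless $0 \leq q \leq n$. In these terms, $\dd'$ is given by
\begin{multline}
  \label{eq:dprime}
  (\dd' u)(\X_0, \ldots, \X_q)
  = \sum_{j = 0}^q (-1)^j \X_j \big( u(\X_0, \ldots, \widehat{\X}_j, \ldots, \X_q) \big) \\
  + \sum_{i < j} (-1)^{i + j} u([\X_i, \X_j], \X_0, \ldots, \widehat{\X}_i, \ldots, \widehat{\X}_j, \ldots, \X_q)
\end{multline}
for $\X_0, \ldots, \X_q \in \gr{h}$, and $\K(G)$ is its kernel in degree zero. The spaces $A^q = 1 \otimes A^q$ make up the subcomplex of left-invariant forms, and~\eqref{eq:dprime} shows that
\begin{equation}
  \label{eq:dprime_K}
  \dd' (f \theta) = f \, \dd' \theta,
  \quad \forall f \in \K(G), \ \theta \in A^q.
\end{equation}
We denote by $\| \cdot \|_m$ a $\mathscr{C}^m$ norm on functions or on forms. The tensor product of a Fr\'echet space with a finite dimensional space is topologized as a finite product of copies of the former.

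The Lie derivative of $\alpha \in \cinfty(G; \LLambda^1)$ along $\X \in \gr{h}$ is
\begin{equation}
  \label{eq:lie}
  (\Lie_\X \alpha)(\Y) \dfn \X (\alpha(\Y)) - \alpha([\X, \Y]),
  \quad \Y \in \gr{h}.
\end{equation}
The following lemma is what carries us from the first degree to all the others. It is a regrouping of the terms of~\eqref{eq:dprime}, written out in Appendix~\ref{ap:algebraic}.

\begin{Lem}
  \label{lem:algebraic}
  Let $B: \cinfty(G; \LLambda^1) \to \cinfty(G)$ be a linear map such that $B \Lie_\X = \X B$ for every $\X \in \gr{h}$. Define $Q: \cinfty(G; \LLambda^q) \to \cinfty(G; \LLambda^{q - 1})$ as zero for $q = 0$, and by
  \begin{equation*}
    (Q u)(\X_1, \ldots, \X_{q - 1}) \dfn B \big( u(\cdot, \X_1, \ldots, \X_{q - 1}) \big)
  \end{equation*}
  for $q \geq 1$. Then, for all $q \geq 0$, $u \in \cinfty(G; \LLambda^q)$ and $\X_1, \ldots, \X_q \in \gr{h}$,
  \begin{equation*}
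    (\dd' Q u + Q \dd' u)(\X_1, \ldots, \X_q) = B \dd' \big( u(\X_1, \ldots, \X_q) \big).
  \end{equation*}
\end{Lem}

\subsection{Translations and averages}

For $x, a \in G$ and $f \in \cinfty(G)$ we put $(\ell_x^* f)(y) \dfn f(xy)$ and $(R_a f)(y) \dfn f(ya)$. Recall that every $\X \in \gr{h}$ commutes with $\ell_x^*$, and that
\begin{equation}
  \label{eq:RX}
  \X f = \frac{\dd}{\dd t} \Big|_{t = 0} R_{\exp t \X} f,
  \qquad
  R_a \X R_a^{-1} = \Ad(a) \X.
\end{equation}

Let $H \subset G$ be the subgroup generated by $\exp \gr{h}$. Its closure $\bar{H}$ is a compact group, so it has a bi-invariant probability measure $\dd a$. The elements $a \in G$ with $\Ad(a) \gr{h} = \gr{h}$ form a closed subgroup which contains $\exp \gr{h}$, hence also $\bar{H}$. Thus, for $x \in G$ and $a \in \bar{H}$, both translations extend to $\alpha \in \cinfty(G; \LLambda^1)$:
\begin{equation*}
  (\ell_x^* \alpha)(\Y) \dfn \ell_x^* (\alpha(\Y)),
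  \qquad
  (R_a \alpha)(\Y) \dfn R_a \big( \alpha (\Ad(a^{-1}) \Y) \big),
  \qquad \Y \in \gr{h}.
\end{equation*}
We have $R_a R_b = R_{ab}$ on functions and on $1$-forms, and~\eqref{eq:RX} gives
\begin{equation}
  \label{eq:translations}
  \ell_x^* \dd' f = \dd' \ell_x^* f,
  \qquad
  R_a \dd' f = \dd' R_a f,
  \qquad
  \Lie_\X \alpha = \frac{\dd}{\dd t} \Big|_{t = 0} R_{\exp t \X} \alpha.
\end{equation}
The derivatives in~\eqref{eq:RX} and~\eqref{eq:translations} exist in the $\cinfty$ topology, since the functions involved are smooth on $\R \times G$. By compactness, the operators $R_a$, $a \in \bar{H}$, are uniformly bounded for each norm $\| \cdot \|_m$.

\begin{Lem}
  \label{lem:P}
  The formula
  \begin{equation*}
    (P f)(x) \dfn \int_{\bar{H}} f(xa) \ \dd a
  \end{equation*}
  defines a continuous projection of $\cinfty(G)$ onto $\K(G)$, with $R_a P = P = P R_a$ for all $a \in \bar{H}$. Its extension $P \otimes 1$ to forms, still denoted by $P$, commutes with $\dd'$.
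\end{Lem}
\begin{proof}
  Continuity follows by differentiation under the integral sign, and $R_a P = P = P R_a$ by invariance of the measure. Taking $a = \exp t \X$ and differentiating we get $\X P = 0 = P \X$ for $\X \in \gr{h}$. Hence $P$ takes values in $\K(G)$ and, by~\eqref{eq:dprime}, commutes with $\dd'$. An $f \in \K(G)$ is constant along the curves $t \mapsto x \exp t \X$, $\X \in \gr{h}$, so $R_a f = f$ for $a \in H$, and by continuity for $a \in \bar{H}$. Therefore $P f = f$.
\end{proof}

\section{Fundamental solutions}
\label{sec:fundamental}

We denote by $e$ the identity element of $G$.

\begin{Def}
  A \emph{fundamental solution} of $\VV$ is a continuous linear functional $T: \cinfty(G; \LLambda^1) \to \C$ such that
  \begin{equation}
    \label{eq:T}
    T(\dd' f) = f(e) - (P f)(e),
    \quad \forall f \in \cinfty(G).
  \end{equation}
\end{Def}

The hypothesis of Theorem~\ref{mainthm} enters only through the next result.

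\begin{Prop}
  \label{prop:T}
  If the range of $\dd': \cinfty(G) \to \cinfty(G; \LLambda^1)$ is closed, then $\VV$ has a fundamental solution.
\end{Prop}
\begin{proof}
  The map $\cinfty(G) / \K(G) \to \dd' \cinfty(G)$ induced by $\dd'$ is a continuous linear bijection between Fr\'echet spaces, so its inverse is continuous by the Open Mapping Theorem~\cite[Corollary~2.12]{rudin}. By Lemma~\ref{lem:P}, the right-hand side of~\eqref{eq:T} is continuous in $f$ and vanishes on $\K(G)$. Hence~\eqref{eq:T} defines a continuous linear functional on the subspace $\dd' \cinfty(G)$. It extends continuously to the locally convex space $\cinfty(G; \LLambda^1)$ by the Hahn--Banach Theorem~\cite[Theorem~3.6]{rudin}.
\end{proof}

\begin{Prop}
  \label{prop:B}
  If $\VV$ has a fundamental solution, then there is a continuous linear map $B: \cinfty(G; \LLambda^1) \to \cinfty(G)$ such that
  \begin{equation*}
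    B \dd' = I - P
    \quad \text{and} \quad
    B \Lie_\X = \X B, \quad \forall \X \in \gr{h}.
  \end{equation*}
\end{Prop}
\begin{proof}
  Let $T$ be a fundamental solution, say with $|T(\alpha)| \leq C \| \alpha \|_N$, and consider the convolution operator
  \begin{equation*}
    (B_0 \alpha)(x) \dfn T(\ell_x^* \alpha),
    \quad x \in G.
  \end{equation*}
  The coefficients of $\ell_x^* \alpha$ at $y$ are those of $\alpha$ at $xy$, and are smooth in $(x, y)$. Derivatives in $x$ therefore pass through $T$, so $B_0 \alpha$ is smooth and $\| B_0 \alpha \|_m \leq C_m \| \alpha \|_{m + N}$ for every $m$. By~\eqref{eq:translations} and~\eqref{eq:T},
  \begin{equation*}
    (B_0 \dd' f)(x) = T(\dd' \ell_x^* f) = f(x) - \int_{\bar{H}} f(xa) \ \dd a,
  \end{equation*}
  i.e.,~$B_0 \dd' = I - P$. Now we average:
  \begin{equation*}
    B \alpha \dfn \int_{\bar{H}} R_a^{-1} B_0 R_a \alpha \ \dd a.
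  \end{equation*}
  The integrand is a continuous function of $a$ with values in $\cinfty(G)$, and its $\mathscr{C}^m$ norm is at most $C_m' \| \alpha \|_{m + N}$. So $B$ is a continuous map into $\cinfty(G)$. Since $R_a$ commutes with $\dd'$ and with $P$ on functions,
  \begin{equation*}
    B \dd' f = \int_{\bar{H}} R_a^{-1} (I - P) R_a f \ \dd a = f - P f.
  \end{equation*}
  Finally, for $b \in \bar{H}$, invariance of the measure gives
  \begin{equation*}
    B R_b \alpha = R_b \int_{\bar{H}} R_{ab}^{-1} B_0 R_{ab} \alpha \ \dd a = R_b B \alpha.
  \end{equation*}
  Taking $b = \exp t \X$ and differentiating at $t = 0$ we obtain $B \Lie_\X \alpha = \X B \alpha$.
\end{proof}

\section{Solvability in all degrees}
\label{sec:all}

\begin{Thm}
  \label{thm:all}
  If $\VV$ has a fundamental solution, then both conclusions of Theorem~\ref{mainthm} hold.
\end{Thm}
\begin{proof}
  Lemma~\ref{lem:algebraic}, applied to the map $B$ of Proposition~\ref{prop:B}, gives the homotopy formula~\eqref{eq:homotopy}: in every degree, $\dd' Q + Q \dd' = I - P$.

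  Next we split the finite dimensional complex of left-invariant forms. Choose decompositions
  \begin{equation*}
    A^q = \dd' A^{q - 1} \oplus E^q \oplus W^q
  \end{equation*}
  in which the first two summands add up to the kernel of $\dd'$ in $A^q$. Thus $\theta \mapsto [\theta]$ identifies $E^q$ with $H^q_{\dd'}(\C_G)$. Let $p: A^q \to E^q$ be the projection, and let $s: A^q \to A^{q - 1}$ be the inverse of $\dd': W^{q - 1} \to \dd' A^{q - 1}$, extended by zero on $E^q \oplus W^q$. Then
  \begin{equation*}
    \dd' s + s \dd' = I - p
    \quad \text{and} \quad
    p \, \dd' = 0
    \quad \text{on $A^q$}.
  \end{equation*}
  By~\eqref{eq:dprime_K}, the maps $1 \otimes s$ and $1 \otimes p$ satisfy the same identities on $\K(G) \otimes A^q$, which is the range of $P$. Since $P$ commutes with $\dd'$, the continuous operators
  \begin{equation*}
    S \dfn Q + (1 \otimes s) P,
    \qquad
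    \Pi \dfn (1 \otimes p) P
  \end{equation*}
  satisfy, on $\cinfty(G; \LLambda^q)$,
  \begin{equation*}
    \dd' S + S \dd' = (I - P) + (P - \Pi) = I - \Pi
    \quad \text{and} \quad
    \Pi \, \dd' = 0.
  \end{equation*}
  So an exact form is annihilated by $\dd'$ and by $\Pi$, and conversely a form $u$ annihilated by both equals $\dd' S u$. In other words,
  \begin{equation}
    \label{eq:range}
    \dd' \cinfty(G; \LLambda^{q - 1}) = \{ u \in \cinfty(G; \LLambda^q) \st \dd' u = 0, \ \Pi u = 0 \}.
  \end{equation}
  This is a closed subspace, which proves the first conclusion.

  By~\eqref{eq:range}, which also holds for $q = 0$, the operator $\Pi$ induces a continuous injection
  \begin{equation*}
    H^q_{\dd'}(\cinfty(G)) \lra \K(G) \otimes E^q.
  \end{equation*}
  Every $u \in \K(G) \otimes E^q$ is fixed by $\Pi$, and is $\dd'$-closed by~\eqref{eq:dprime_K}. The injection is therefore onto, and its inverse is the continuous map $u \mapsto [u]$. Under the identification $E^q \cong H^q_{\dd'}(\C_G)$, this inverse is~\eqref{eq:iso}.
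\end{proof}

Together with Proposition~\ref{prop:T}, this proves Theorem~\ref{mainthm}.

\begin{Rem}
  The primitives constructed in~\cite[Propositions~4.3 and~A.2]{afjr26} correspond to one particular choice in Lemma~\ref{lem:algebraic}, namely $B \alpha = - \Delta^{-1} \sum_j \LL_j (\alpha(\LL_j))$, with $\Delta$ inverted on the kernel of $P$. The spectral theory and the theorem on sums of squares serve there to produce that inverse. They are not needed here because the lemma asks nothing of $B$ other than equivariance.
\end{Rem}

\section{Structures with closed leaves}
\label{sec:closed}

The argument above also reduces global solvability to an inequality at one point.

\begin{Cor}
  \label{cor:criterion}
  The structure $\VV$ is globally solvable in all degrees if and only if there are $C > 0$ and an integer $N \geq 0$ such that
  \begin{equation}
    \label{eq:pointwise}
    \Big| f(e) - \int_{\bar{H}} f(a) \ \dd a \Big| \leq C \| \dd' f \|_N,
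    \quad \forall f \in \cinfty(G).
  \end{equation}
  In that case every exact form $u$ has the primitive $S u$, and $\| S u \|_m \leq C_m \| u \|_{m + N}$ for all $m$, with $C_m$ independent of $u$.
\end{Cor}
\begin{proof}
  By the Hahn--Banach Theorem, \eqref{eq:pointwise} is equivalent to the existence of a fundamental solution with $|T(\alpha)| \leq C \| \alpha \|_N$. The first claim thus follows from Proposition~\ref{prop:T} and Theorem~\ref{thm:all}. The estimate for $S$ follows from the one for $B$ obtained in the proof of Proposition~\ref{prop:B}, since $P$ is bounded for each norm $\| \cdot \|_m$.
\end{proof}

The leaves of $\VV$ are the left cosets of $H$. When they are closed we recover~\cite[Theorem~6.1]{afjr26}, with no loss of derivatives in the $\mathscr{C}^m$ norms:

\begin{Cor}
  If $H = \bar{H}$, then~\eqref{eq:pointwise} holds with $N = 0$.
\end{Cor}
\begin{proof}
  In this case $H$ is a compact, connected submanifold whose tangent vectors belong to $\VV$. Fix a Riemannian metric on it. Each $a \in H$ is joined to $e$ by a path in $H$ of length at most the diameter of $H$. Integrating $\dd f$ along this path gives $|f(e) - f(a)| \leq C \| \dd' f \|_0$, with $C$ independent of $a$ and $f$. It remains to integrate in $a$.
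\end{proof}

\appendix

\section{Proof of the algebraic lemma}
\label{ap:algebraic}

\begin{proof}[Proof of Lemma~\ref{lem:algebraic}]
  For $q = 0$ the claim is that $Q \dd' u = B \dd' u$, which is the definition of $Q$ on $1$-forms. Let $q \geq 1$ and $\XX \dfn (\X_1, \ldots, \X_q)$. We write $\widehat{\XX}_j$ and $\widehat{\XX}_{ij}$ for this list with the indicated entries removed. Take $\X_0 = \Y$ in~\eqref{eq:dprime} and set apart the terms involving the index $0$:
  \begin{align*}
    (\dd' u)(\Y, \XX)
    = \Y (u(\XX))
    &+ \sum_{j = 1}^q (-1)^j \Big( \X_j \big( u(\Y, \widehat{\XX}_j) \big) - u([\X_j, \Y], \widehat{\XX}_j) \Big) \\
    &- \sum_{1 \leq i < j \leq q} (-1)^{i + j} u(\Y, [\X_i, \X_j], \widehat{\XX}_{ij}).
  \end{align*}
  In the last sum we exchanged the first two arguments of $u$. By~\eqref{eq:lie}, this is the following identity between $1$-forms in the variable $\Y$:
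  \begin{align*}
    (\dd' u)(\cdot, \XX)
    = \dd' (u(\XX))
    &- \sum_{j = 1}^q (-1)^{j - 1} \Lie_{\X_j} \big( u(\cdot, \widehat{\XX}_j) \big) \\
    &- \sum_{1 \leq i < j \leq q} (-1)^{i + j} u(\cdot, [\X_i, \X_j], \widehat{\XX}_{ij}).
  \end{align*}
  We apply $B$ and use that $B \Lie_{\X_j} = \X_j B$:
  \begin{align*}
    (Q \dd' u)(\XX)
    = B \dd' (u(\XX))
    &- \sum_{j = 1}^q (-1)^{j - 1} \X_j \big( (Q u)(\widehat{\XX}_j) \big) \\
    &- \sum_{1 \leq i < j \leq q} (-1)^{i + j} (Q u)([\X_i, \X_j], \widehat{\XX}_{ij}).
  \end{align*}
  By~\eqref{eq:dprime} for the $(q - 1)$-form $Q u$, the right-hand side is $B \dd' (u(\XX)) - (\dd' Q u)(\XX)$.
\end{proof}

\end{document}
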